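\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Proj}{\mathbb P}
\newcommand{\Ol}{\mathcal O}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\numberwithin{equation}{section}

\title[Foliations with algebraic solutions]{On the Codimension of the Set of Foliations with Algebraic Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a linear system of foliations by curves which generates $k$-jets on an $n$-dimensional variety, compact or not, the foliations with an algebraic solution have codimension at least $(n-1)(k-1)$. The bound is sharp. Among foliations of degree $d\ge3$ on $\Proj^n$, only those with an invariant line attain it. We also determine the codimension of every component up to a constant factor, and show that all but finitely many components have codimension at least a fixed fraction of the dimension of the space of foliations.
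\end{abstract}

\maketitle

\section{Introduction}

Jouanolou \cite{Jou} showed that a very general foliation of degree at least $2$ on $\Proj^2$ has no invariant algebraic curve. Lins Neto and Soares \cite{LS} obtained the same conclusion on $\Proj^n$; see also \cite{GN}. Coutinho and Pereira \cite{CP} excluded invariant subvarieties of all intermediate dimensions on a smooth projective variety, provided that the cotangent bundle of the foliation is a large enough power of an ample bundle. Lizarbe \cite{Liz} found explicit degrees for weighted projective planes.

By these theorems, the foliations with an algebraic solution lie in countably many proper subvarieties of the space of foliations. How large are these subvarieties, and which are the largest? The situation resembles that of the Noether--Lefschetz locus of surfaces in $\Proj^3$. There, Green \cite{Gr} and Voisin \cite{Vo} proved that in degree at least $5$ the surfaces containing a line form the unique largest component, and Otwinowska \cite{Ot} described the components of small codimension in large degree. Ferrer and Vainsencher \cite{FV} pointed out the analogy and computed the degrees of the families of foliations with an invariant subvariety of degree one or two. We know of no earlier bound, beyond codimension one, that holds for solutions of arbitrary degree.

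Our first theorem gives the optimal bound. Let $X$ be a smooth complex variety of dimension $n\ge2$, not necessarily compact, and let $V\subset H^0(X,T_X\otimes L)$ be a finite-dimensional space of twisted vector fields. An \emph{algebraic solution} of $v\in V$ is an invariant irreducible subvariety $Z\subsetneq X$, of any dimension, on which $v$ does not vanish identically. We denote by $\Sigma(V)$ the set of $v\in V$ that have one. Equivalently, $v\in \Sigma(V)$ if some leaf of $v$ is not Zariski dense. This set has countably many components, see \S\ref{S:components}.

\begin{THM}\label{T:general}
If $V$ generates $k$-jets at every point of $X$, with $k\ge2$, then every component of $\Sigma(V)$ has codimension at least $(n-1)(k-1)$ in $V$. In particular, if $V$ generates $2$-jets, then every leaf of a very general member of $V$ is Zariski dense.
\end{THM}

Here very general means outside a countable union of proper closed subvarieties. Linear vector fields on $\Proj^n$ show that $1$-jets are not enough. Since the hypothesis is local, the theorem applies to the smooth locus of a singular variety. It gives the theorem of \cite{CP} with an explicit twist, which is optimal on $\Proj^n$ (Corollary \ref{C:projective}), and a version of the main theorem of \cite{Liz} in every dimension (Corollary \ref{C:weighted}).

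The foliations of degree $d$ on $\Proj^n$ form the system $H^0(\Proj^n,T_{\Proj^n}(d-1))$, which generates $d$-jets. Here we obtain the counterpart of the theorem of Green and Voisin.

\begin{THM}\label{T:lines}
Let $n,d\ge2$ and $V=H^0(\Proj^n,T_{\Proj^n}(d-1))$. Every component of $\Sigma(V)$ has codimension at least $(n-1)(d-1)$, and the foliations with an invariant line form a component of exactly this codimension. If $d\ge3$, then every other component has strictly larger codimension.
\end{THM}

Our third result concerns all the components. Suppose that $X\subset\Proj^N$ is locally closed and that $V_0\subset H^0(X,T_X\otimes L)$ is a finite-dimensional space generating $T_X\otimes L$. Let $V_d$ be the span of the products of $V_0$ with the forms of degree $d$. For $X=\Proj^n$ and $V_0=H^0(T_{\Proj^n}(-1))$, this is again the space of foliations of degree $d$. We write $h_Z$ for the Hilbert function of the closure of $Z$ in $\Proj^N$.

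\begin{THM}\label{T:Hilbert}
Let $d\ge2$ and $e=\lfloor (d-2)/3\rfloor$. If $S$ is a component of $\Sigma(V_d)$ and $Z$ is any algebraic solution of a very general member of $S$, then
\[
\frac{n-1}{5^N}\,h_Z(d)\ \le\ (n-1)\,h_Z(e)\ \le\ \codim S\ \le\ \dim V_0\cdot h_Z(d).
\]
Moreover, only finitely many components have codimension less than $(n-1)h_X(e)$.
\end{THM}

Thus, up to a factor independent of $d$ and $Z$, nothing is gained by letting the solution move. Since $\dim V_d\le \dim V_0\cdot h_X(d)$, the last assertion also gives a constant $c>0$, independent of $d$, with the following property. On a nonempty \emph{Zariski open} subset of $V_d$, the foliations with an algebraic solution have codimension at least $c\dim V_d$. Our method does not decide whether these remaining components are Zariski dense.

The classical proofs of Jouanolou's theorem study the separatrices at the singular points. We work at a regular point instead. Magnifying a neighborhood of it turns any family of foliations with algebraic solutions into a family of polynomial vector fields that contains a constant field. Its dimension is then bounded by intersecting it with explicit families that can be solved by exponentials. Two ideas are borrowed from other contexts: bounding a codimension at a very degenerate object, as in Eisenbud and Harris \cite{EH}, and counting conditions at a fixed point before letting it move, as in Riedl and Yang \cite{RY}.

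\subsection{Organization of the paper}
Section \ref{S:foliations} contains the definitions and the closedness properties we need. Section \ref{S:with} describes families of foliations with a prescribed solution. In Section \ref{S:without} we prove Theorems \ref{T:general} and \ref{T:lines}, and in Section \ref{S:small} we prove Theorem \ref{T:Hilbert}. Section \ref{S:singular} treats singular varieties and weighted projective spaces.

\section{Holomorphic foliations and algebraic solutions}\label{S:foliations}

\subsection{Linear systems of foliations}
Varieties are irreducible and defined over $\C$. We will often use that a variety is not a countable union of proper closed subsets.

Let $X$ and $V$ be as in the Introduction, and denote by $\sing(v)$ the zero set of $v\in V$. We do not require it to have codimension two. The system $V$ \emph{separates $k$-jets} at distinct points $x_1,\dots,x_s$ if the map
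\[
V\longrightarrow\bigoplus_{a=1}^s T_X\otimes L\otimes\Ol_X/\mathfrak m_{x_a}^{k+1}
\]
is surjective. This is an open condition on $(x_1,\dots,x_s)$. For $s=1$ we say that $V$ \emph{generates $k$-jets} at $x_1$.

We say that a subset of $V$ has \emph{codimension at least $c$} if it lies in a countable union of closed subvarieties of codimension at least $c$. A very general point of a subvariety of codimension less than $c$ lies outside such a subset.

\subsection{Invariant subvarieties}
A closed subvariety $Z\subset X$ is \emph{invariant} by $v$ if $v(I_Z)\subset I_Z\otimes L$. For $x\notin\sing(v)$, let $Z(x,v)$ be the Zariski closure of the leaf through $x$. On an affine neighborhood of $x$ where $L$ is trivial, its ideal is the prime ideal
\[
\{f\mid v^j(f)(x)=0\text{ for all } j\ge0\}.
\]
Hence $Z(x,v)$ is the smallest invariant subvariety containing $x$. In particular, $v$ has an algebraic solution if and only if some leaf is not Zariski dense.

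If $V$ generates $T_X\otimes L$, then a general $v\in V$ has finitely many zeros. For such a $v$, every proper invariant subvariety of positive dimension is an algebraic solution.

\subsection{Formal vector fields}
Let $v=\sum v_i\partial_i$ with $v_i\in\C[[z_1,\dots,z_n]]$ and $\partial_i=\partial/\partial z_i$. Its \emph{trajectory} is the unique $\gamma=(\gamma_1,\dots,\gamma_n)\in\C[[t]]^n$ such that $\gamma(0)=0$ and $\gamma'=v(\gamma)$. We set
\[
\tau(v)=\trdeg_\C\C(\gamma_1,\dots,\gamma_n).
\]
This number is not affected by linear changes of coordinates. For $m<n$, we say that $v$ satisfies $A(m,D)$ if any $m+1$ of the series $\gamma_i$ satisfy a nonzero polynomial relation of degree at most $D$. Thus $\tau(v)\le m$ if and only if $A(m,D)$ holds for some $D$. The condition $A(m,D)$ is preserved when $t$ and the $\gamma_i$ are multiplied by nonzero constants.

An \emph{algebraic family} of formal vector fields over a variety $Y$ is a family whose Taylor coefficients are regular functions on $Y$. The next lemma is the rank condition behind the extactic curves of \cite{Pe}.

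\begin{lemma}\label{L:closed}
In an algebraic family over $Y$, the locus where $A(m,D)$ holds is closed. If $\tau\le m$ at every point of $Y$, then $A(m,D)$ holds on all of $Y$ for a single $D$.
\end{lemma}

\begin{proof}
The coefficients of the $\gamma_i$ are regular functions on $Y$. The monomials of degree at most $D$ in $m+1$ of these series are linearly dependent if and only if all maximal minors of the matrix of their coefficients vanish. This proves the first assertion. For the second, $Y$ is the union of these closed sets over $D\ge1$, so it equals one of them.
\end{proof}

\subsection{The components of $\Sigma(V)$}\label{S:components}
For $1\le m<n$, consider the set
\[
\B_m=\{(x,v)\in X\times V\mid v(x)\ne0,\ \dim Z(x,v)\le m\}.
\]

\begin{lemma}\label{L:countable}
The set $\B_m$ is a countable union of locally closed subvarieties.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many open sets $U$ carrying a trivialization of $L$ and an \'etale map $z\colon U\to\C^n$. The expansion $v_x$ of $v$ at $x$ in the coordinates $z-z(x)$ is an algebraic family over $U\times V$. Since $z$ has finite fibers,
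\begin{equation}\label{E:tau}
\tau(v_x)=\dim Z(x,v)\qquad\text{whenever } v(x)\ne0 .
\end{equation}
Now apply Lemma \ref{L:closed}.
\end{proof}

The set $\Sigma(V)$ is the projection of $\B_{n-1}$, so it is a countable union of locally closed subvarieties $\Sigma_i$.

\begin{dfn}
A \emph{component} of $\Sigma(V)$ is a maximal element among the closures in $V$ of the locally closed subvarieties contained in $\Sigma(V)$.
\end{dfn}

Every locally closed subvariety contained in $\Sigma(V)$ lies in some $\overline{\Sigma_i}$. The components are therefore the maximal sets among the $\overline{\Sigma_i}$. There are countably many of them, and they cover $\Sigma(V)$. A very general point of a component belongs to $\Sigma(V)$ and to no other component.

\section{Foliations with algebraic leaves}\label{S:with}

\subsection{Invariant lines}
Denote by $P_k$ the space of polynomial vector fields of degree at most $k$ on $\C^n$. In an affine chart of $\Proj^n$ we have
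\begin{equation}\label{E:chart}
H^0(\Proj^n,T_{\Proj^n}(d-1))=P_d\oplus\Big\{q\sum z_i\partial_i \Bigm| q \text{ homogeneous of degree } d\Big\}.
\end{equation}
In particular, this system generates $d$-jets at every point. Let $\Lambda$ be the set of its members that leave some line invariant.

\begin{prop}\label{P:lines}
For $d\ge2$, the set $\Lambda$ is a closed subvariety of codimension $(n-1)(d-1)$, and its general member has a line as an algebraic solution.
\end{prop}

\begin{proof}
A line $\ell$ is invariant if and only if the image of $v$ in $H^0(\ell,N_\ell(d-1))\simeq H^0(\Ol_\ell(d))^{n-1}$ is zero. By (\ref{E:chart}), these are $(n-1)(d+1)$ independent conditions. So the pairs $(\ell,v)$ with $\ell$ invariant form a vector bundle over the Grassmannian of lines, which is projective of dimension $2(n-1)$. Its image is $\Lambda$.

It suffices to find a pair that is isolated in its fiber over $\Lambda$ and has $\ell\not\subset\sing(v)$. Take
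\[
v=\partial_1+z_1^{d-1}\sum_{j\ge2}z_j\partial_j .
\]
The line $\{z_j=a_j+b_jz_1,\ j\geq2\}$ is invariant if and only if $b_j=z_1^{d-1}(a_j+b_jz_1)$ for all $j$, that is, if and only if all $a_j$ and $b_j$ vanish.
\end{proof}

\subsection{Foliations with a given solution}
The members of $V$ that leave a given $Z$ invariant form a linear subspace, which we denote by $V(Z)$.

\begin{prop}\label{P:upper}
In the setting of Theorem \ref{T:Hilbert} we have $\codim S\le \dim V_0\cdot h_Z(d)$.
\end{prop}

\begin{proof}
Let $v\in S$ lie in no other component, and let $Z$ be an algebraic solution of $v$. The members of $V_d(Z)$ that do not vanish identically on $Z$ form an open subset of $V_d(Z)$, which contains $v$ and is contained in $\Sigma(V_d)$. Hence $V_d(Z)\subset S$. Now $V_d(Z)$ contains the products of $V_0$ with the forms of degree $d$ vanishing on $Z$. These span a subspace of codimension at most $\dim V_0\cdot h_Z(d)$.
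\end{proof}

\section{Foliations without algebraic leaves}\label{S:without}

For $1\le m<n$ and $k\ge2$, we define
\[
\sigma(m,k)=\min_{1\le r\le m}\ (n-r)\binom{k-1+r}{r}.
\]

\begin{lemma}\label{L:numerical}
We have $\sigma(m,k)-(n-m)\ge(n-1)(k-1)$. The inequality is strict if $m\ge2$ and $k\ge3$.
\end{lemma}

\begin{proof}
The binomial coefficient counts the monomials of degree at most $k-1$ in $r$ variables. Among them, $1+r(k-1)$ are powers of a single variable. For $1\le r\le m$ this gives
\[
(n-r)\binom{k-1+r}{r}-(n-m)\ \ge\ r(n-r)(k-1)+(m-r)\ \ge\ (n-1)(k-1).
\]
Suppose that $m\ge2$ and $k\ge3$. If $r=1$, the second inequality is strict. If $r\ge2$, the first one is strict, because the product of two distinct variables was not counted.
\end{proof}

\subsection{Triangular vector fields}
We use the following theorem of Ax \cite{Ax}.

\begin{thm}[Ax]\label{T:Ax}
If $u_1,\dots,u_q\in t\,\C[[t]]$ are linearly independent over $\Q$, with $q\geq 1$, then
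\[
\trdeg_\C\C(u_1,\dots,u_q,\exp u_1,\dots,\exp u_q)\ge q+1.
\]
\end{thm}

For $I\subset\{1,\dots,n\}$, let $H_I$ be the space of polynomials of degree at most $k-1$ in the variables $z_i$, $i\in I$.

\begin{dfn}
A vector field $v\in P_k$ is \emph{triangular} if there is a set $I$ containing $1$ such that
\[
v=\partial_1+\sum_{j\ge2}(1+z_j)\,g_j\,\partial_j\qquad\text{with all } g_j\in H_I,
\]
and $\gamma_I=(\gamma_i)_{i\in I}$ is a transcendence basis of $\C(\gamma_1,\dots,\gamma_n)$ over $\C$.
\end{dfn}

For instance, $\partial_1$ is triangular with $I=\{1\}$. The next lemma shows that a triangular field can be made more transcendental in many independent ways.

\begin{lemma}\label{L:triangular}
Let $v\in P_k$ be triangular with $\tau(v)=r<n$. Then $v$ lies on an affine subspace of $P_k$ of dimension $(n-r)\binom{k-1+r}{r}$ whose members are all triangular and satisfy $\tau\ge r$. Only countably many of them satisfy $\tau=r$.
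\end{lemma}

\begin{proof}
Let $I$ be as in the definition, so that $|I|=r$. Consider the fields
\[
v_h=v+\sum_{j\notin I}(1+z_j)\,h_j\,\partial_j,\qquad h_j\in H_I .
\]
They form an affine subspace of the stated dimension. The equations indexed by $I$ involve only the variables indexed by $I$, and they do not depend on $h$. Hence the trajectory $\gamma^h$ of $v_h$ is given by
\[
\gamma^h_I=\gamma_I,\qquad 1+\gamma_j^h=(1+\gamma_j)\exp\int_0^t h_j(\gamma_I)\quad\text{for } j\notin I.
\]
We can complete $\gamma_I$ to a transcendence basis $\gamma^h_{I'}$ of $\C(\gamma^h)$ with $I'\supset I$. Since $H_I\subset H_{I'}$, the field $v_h$ is triangular and $\tau(v_h)\ge r$. Equality holds only if every $h_j$ lies in the $\Q$-vector space
\[
M=\Big\{g\in H_I\Bigm| \exp\int_0^tg(\gamma_I)\text{ is algebraic over }\C(\gamma_I)\Big\}.
\]

It remains to see that $M$ is countable. The map $g\mapsto\int_0^tg(\gamma_I)$ is $\C$-linear, and it is injective because $\gamma_I$ is algebraically independent. Let $u_1,\dots,u_q$ be the images of $\Q$-linearly independent elements of $M$. They lie in a $\C$-vector space of dimension $\dim H_I$, and their exponentials are algebraic over $\C(\gamma_I)$. Theorem \ref{T:Ax} gives $q+1\le\dim H_I+r$. So $M$ has finite dimension over $\Q$.
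\end{proof}

\begin{prop}\label{P:polynomial}
Let $Y_0\subset (P_k)^s$ be a closed subvariety containing $(\partial_1,\dots,\partial_1)$. Suppose that $\tau(v_a)\le m<n$ for every $(v_1,\dots,v_s)\in Y_0$ and every $a$. Then $\codim Y_0\ge s\,\sigma(m,k)$.
\end{prop}

\begin{proof}
The variety $Y_0$ contains at least one tuple of triangular fields. Among these, choose $(v_1,\dots,v_s)$ with $\sum\tau(v_a)$ maximal. Let $\Pi$ be the product of the affine subspaces that Lemma \ref{L:triangular} attaches to the $v_a$. As $1\le\tau(v_a)\le m$, we have $\dim\Pi\ge s\,\sigma(m,k)$.

By maximality, a point $(w_1,\dots,w_s)$ of $Y_0\cap\Pi$ satisfies $\tau(w_a)=\tau(v_a)$ for all $a$. So $Y_0\cap\Pi$ is a nonempty countable algebraic set, and hence has dimension zero. On the other hand, each of its irreducible components has dimension at least $\dim\Pi-\codim Y_0$.
\end{proof}

\subsection{Magnification at a regular point}
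We now reduce an arbitrary linear system to the polynomial case.

\begin{prop}\label{P:local}
Suppose that $V$ separates $k$-jets at $x_1,\dots,x_s$. Let $Y\subset V$ be a locally closed subvariety such that $(x_a,v)\in\B_m$ for every $v\in Y$ and every $a$. Then $\codim Y\ge s\,\sigma(m,k)$.
\end{prop}

\begin{proof}
Fix $v_*\in Y$. At each $x_a$, choose a trivialization of $L$ and \'etale coordinates centered at $x_a$ such that $v_*(x_a)=\partial_1$. Let $\rho(v)$ be the $s$-tuple of expansions of $v$ at these points. By (\ref{E:tau}) and Lemma \ref{L:closed}, there is a $D$ such that all entries of $\rho(v)$ satisfy $A(m,D)$ for every $v\in Y$.

Since $V$ separates $k$-jets, we can write $V=(P_k)^s\oplus K$ in such a way that
\[
\rho(p,\kappa)=p+R(p,\kappa),
\]
where $R$ is linear and its entries vanish to order at least $k+1$ at the origin. Write $v_*=(p_*,\kappa_*)$.

For a formal vector field $w=\sum w_i(z)\partial_i$ and $\varepsilon\in\C^*$, put $w^\varepsilon=\sum w_i(\varepsilon z)\partial_i$. We use the same notation for tuples. If $w$ has trajectory $\gamma(t)$, then $w^\varepsilon$ has trajectory $\varepsilon^{-1}\gamma(\varepsilon t)$. So this operation preserves $A(m,D)$. Define
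\[
\Phi(\varepsilon,p,\kappa)=\rho(p^{1/\varepsilon},\kappa)^\varepsilon=p+R(p^{1/\varepsilon},\kappa)^\varepsilon .
\]
The coefficients of $p^{1/\varepsilon}$ have poles of order at most $k$ at $\varepsilon=0$. The last operation multiplies each coefficient of $R$ by $\varepsilon^j$ for some $j\ge k+1$. Therefore $\Phi$ extends to an algebraic family over $\C\times V$, and $\Phi(0,p,\kappa)=p$.

Let $\widetilde Y\subset\C\times V$ be the closure of
\[
\{(\varepsilon,p^\varepsilon,\kappa)\mid \varepsilon\in\C^*,\ (p,\kappa)\in Y\}.
\]
It is irreducible of dimension $\dim Y+1$. Since $\Phi(\varepsilon,p^\varepsilon,\kappa)=\rho(p,\kappa)^\varepsilon$, the entries of $\Phi$ satisfy $A(m,D)$ on a dense subset of $\widetilde Y$. By Lemma \ref{L:closed}, they do so on all of $\widetilde Y$.

As $\varepsilon\to0$, the tuple $p_*^\varepsilon$ tends to $p_0=(\partial_1,\dots,\partial_1)$. Thus $(0,p_0,\kappa_*)\in\widetilde Y$. Let $Y_0$ be an irreducible component of $\widetilde Y\cap\{\varepsilon=0,\ \kappa=\kappa_*\}$ through this point, regarded as a subvariety of $(P_k)^s$. We have imposed $1+\dim K$ equations, so $\dim Y_0\ge\dim Y-\dim K$. In other words, the codimension of $Y_0$ in $(P_k)^s$ is at most that of $Y$ in $V$. Since $\Phi(0,p,\kappa_*)=p$, Proposition \ref{P:polynomial} applies to $Y_0$.
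\end{proof}

\subsection{The universal set of algebraic leaves}
The next step is to let the points move.

\begin{lemma}\label{L:count}
Let $\B\subset X^s\times V$ be a countable union of locally closed subvarieties. Suppose that every locally closed subvariety of $V$ contained in a fiber of $\B\to X^s$ has codimension at least $c$. Then the set of $v\in V$ whose fiber in $\B$ contains a locally closed subvariety of dimension $b$ has codimension at least $c+b-sn$.
\end{lemma}

\begin{proof}
Write $\B=\bigcup B_i$. By hypothesis, $\dim B_i\le sn+\dim V-c$. If the fiber of $\B$ over $v$ contains a variety of dimension $b$, then the fiber of some $B_i$ over $v$ has dimension at least $b$. For a given $i$, this happens on a constructible subset of $V$ of dimension at most $\dim B_i-b$.
\end{proof}

\begin{prop}\label{P:global}
Let $k\ge2$, $s\ge1$ and $1\le m<n$. Consider the set of $v\in V$ that have an algebraic solution of dimension $m$ containing $s$ points at which $V$ separates $k$-jets. This set has codimension at least
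\[
s\,\big(\sigma(m,k)-(n-m)\big)\ \ge\ s\,(n-1)(k-1).
\]
\end{prop}

\begin{proof}
Let $\Omega\subset X^s$ be the open set of tuples at which $V$ separates $k$-jets, and put
\[
\B=\{(x_1,\dots,x_s,v)\in\Omega\times V\mid (x_a,v)\in\B_m\text{ for all } a\}.
\]
By Lemma \ref{L:countable} and Proposition \ref{P:local}, this set satisfies the hypotheses of Lemma \ref{L:count} with $c=s\,\sigma(m,k)$.

Let $Z$ be a solution of $v$ as in the statement. Both $\Omega\cap Z^s$ and $(Z\setminus\sing(v))^s$ are nonempty open subsets of the irreducible variety $Z^s$. Their intersection has dimension $sm$. It lies in the fiber of $\B$ over $v$, because $Z(x,v)\subset Z$ for every $x\in Z\setminus\sing(v)$. We conclude by Lemmas \ref{L:count} and \ref{L:numerical}.
\end{proof}

\subsection{Proof of Theorem \ref{T:general}}
Apply Proposition \ref{P:global} with $s=1$ and $m=1,\dots,n-1$. It shows that $\Sigma(V)$ has codimension at least $(n-1)(k-1)$. A very general point of a component lies in $\Sigma(V)$, so the same bound holds for each component. \qed

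\subsection{Leaves close to a parabola}
To treat the case of equality, we magnify in a way that remembers the curvature of the leaf. In this subsection $V=H^0(\Proj^n,T_{\Proj^n}(d-1))$ with $d\ge2$.

Let $\B_1'\subset\B_1$ be the set of pairs $(x,v)$ such that $x$ is not an inflection point of the leaf. This means that $\gamma'(0)$ and $\gamma''(0)$ are linearly independent, where $\gamma$ is the trajectory in an affine chart centered at $x$. It is an open condition.

\begin{lemma}\label{L:parabola}
The field $w_0=\partial_1+z_1\partial_2$ lies on an affine subspace $\Pi\subset P_d$ of dimension $(n-1)(2d-1)-1$, and is an isolated point of $\{w\in\Pi\mid\tau(w)\le1\}$.
\end{lemma}

\begin{proof}
Let $E$ be the span of the monomials $z_1^az_2^b$ with $a\le1$ and $a+b\le d-1$. It has dimension $2d-1$, and the substitution $(z_1,z_2)=(t,t^2/2)$ is injective on it. Put $u=z_2-z_1^2/2$. For $G,h_3,\dots,h_n\in E$ with $G(0)=0$, define
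\[
w=\big(1-(1+u)\,\partial_2G\big)\partial_1+\big(z_1+(1+u)\,\partial_1G\big)\partial_2+\sum_{j\ge3}(1+z_j)\,h_j\,\partial_j .
\]
These fields have degree at most $d$. They form an affine subspace $\Pi$ through $w_0$ of dimension $(2d-2)+(n-2)(2d-1)=(n-1)(2d-1)-1$.

A direct computation gives $w(G)=\partial_1G+z_1\partial_2G$ and $w(u)=(1+u)\,w(G)$. Therefore the trajectory of $w$ satisfies
\[
1+u(\gamma)=\exp G(\gamma).
\]
Suppose that $\tau(w)\le1$ and that $\partial_2G(0)\ne1$. The latter holds near $w_0$ and implies $\gamma_1'(0)\ne0$. Both $G(\gamma)$ and $\exp G(\gamma)$ lie in $\C(\gamma)$, so Theorem \ref{T:Ax} forces $G(\gamma)=0$. Then $u(\gamma)=0$, and hence $G(\gamma_1,\gamma_1^2/2)=0$. As $\gamma_1$ is not constant, we get $G=0$.

It follows that $\gamma_1=t$, $\gamma_2=t^2/2$ and $1+\gamma_j=\exp\int_0^th_j(t,t^2/2)\,dt$ for $j\ge3$. This series is algebraic over $\C(t)$ only if $h_j=0$. So $w=w_0$.
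\end{proof}

\begin{prop}\label{P:curves}
The set of $v\in V$ that have as an algebraic solution a curve other than a line has codimension at least $2(n-1)(d-1)-1$.
\end{prop}

\begin{proof}
A general point of such a curve is not an inflection point. By Lemma \ref{L:count}, with $s=b=1$, it suffices to show that a locally closed subvariety $Y$ of the fiber of $\B_1'$ over a point $x$ has codimension at least $(n-1)(2d-1)-1$.

Fix $v_*\in Y$. Choose affine coordinates centered at $x$ in which the first two derivatives at $0$ of the trajectory of $v_*$ are the first two coordinate vectors. Then $v_*(0)=\partial_1$, and the coefficient of $z_1$ in $v_*$ is $\partial_2$. By Lemma \ref{L:closed}, all members of $Y$ satisfy $A(1,D)$ in these coordinates, for some $D$.

For $\varepsilon\in\C^*$, let $\delta_\varepsilon(z)=(\varepsilon z_1,\varepsilon^2z_2,\dots,\varepsilon^2z_n)$ and
\[
v^{[\varepsilon]}=\varepsilon\,\delta_\varepsilon^*v=v_1(\delta_\varepsilon z)\,\partial_1+\varepsilon^{-1}\sum_{j\ge2}v_j(\delta_\varepsilon z)\,\partial_j .
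\]
By (\ref{E:chart}), the map $v\mapsto v^{[\varepsilon]}$ is a linear automorphism of $V$. It replaces the trajectory $\gamma(t)$ by $\delta_\varepsilon^{-1}\gamma(\varepsilon t)$, so it preserves $A(1,D)$. Moreover, $v_*^{[\varepsilon]}$ tends to $w_0$ as $\varepsilon\to0$.

Take the closure of $\{(\varepsilon,v^{[\varepsilon]})\mid \varepsilon\in\C^*,\ v\in Y\}$ in $\C\times V$. Its fiber over $\varepsilon=0$ has an irreducible component $Y_0$ through $w_0$ with $\dim Y_0=\dim Y$. All members of $Y_0$ satisfy $A(1,D)$, by Lemma \ref{L:closed}. By Lemma \ref{L:parabola}, $w_0$ is an isolated point of $Y_0\cap\Pi$. Hence $\codim Y=\codim Y_0\ge\dim\Pi$.
\end{proof}

\subsection{Proof of Theorem \ref{T:lines}}
The lower bound is Theorem \ref{T:general} with $k=d$. By Proposition \ref{P:lines}, the variety $\Lambda$ lies in a component and attains the bound, so it is a component.

Let $d\ge3$ and let $S$ be a component of codimension $(n-1)(d-1)$. By Proposition \ref{P:global} and the strict inequality in Lemma \ref{L:numerical}, the fields with a solution of dimension at least two have codimension greater than $(n-1)(d-1)$. By Proposition \ref{P:curves}, the same is true of the fields having as a solution a curve other than a line, since $(n-1)(d-1)\ge2$. Hence a very general member of $S$ has an invariant line. So $S\subset\Lambda$, and $S=\Lambda$. \qed

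\section{Components of small codimension}\label{S:small}

We use the notation of Theorem \ref{T:Hilbert}. In particular, $d\ge2$ and $e=\lfloor(d-2)/3\rfloor$.

\begin{lemma}\label{L:doubling}
Every subvariety $Z\subset\Proj^N$ satisfies $h_Z(d)\le5^Nh_Z(e)$.
\end{lemma}

\begin{proof}
Take an affine chart meeting $Z$ and a monomial order refining the degree. Then $h_Z(j)$ is the number of standard monomials of degree at most $j$ for the ideal of $Z$. A divisor of a standard monomial is standard. So the map $(\alpha_i)\mapsto(\lfloor\alpha_i/5\rfloor)$ on exponents sends standard monomials of degree at most $d$ to standard monomials of degree at most $\lfloor d/5\rfloor\le e$. Its fibers have at most $5^N$ elements.
\end{proof}

\begin{prop}\label{P:Hilbert}
For $s\geq1$, the set of $v\in V_d$ that have an algebraic solution $Z$ with $h_Z(e)\ge s$ has codimension at least $(n-1)s$.
\end{prop}

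\begin{proof}
If $h_Z(e)\ge s$, there are points $x_1,\dots,x_s\in Z$ and forms $f_1,\dots,f_s$ of degree $e$ such that $f_a(x_b)=0$ exactly when $a\ne b$. Let $\lambda$ be a linear form that vanishes at none of these points.

Quadratic forms generate $2$-jets on $X$, so $V_2$ generates $2$-jets at every point. The subspace $\lambda^{d-2-3e}f_a^3\,V_2$ of $V_d$ then generates $2$-jets at $x_a$, and its members have zero $2$-jet at $x_b$ for $b\ne a$. Hence $V_d$ separates $2$-jets at $x_1,\dots,x_s$. Apply Proposition \ref{P:global} with $k=2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Hilbert}}
The first inequality is Lemma \ref{L:doubling}, and the last one is Proposition \ref{P:upper}. Let $s$ be the least integer with $(n-1)s>\codim S$. A very general $v\in S$ lies outside the set in Proposition \ref{P:Hilbert}, so all its solutions satisfy $h_Z(e)\le s-1$. This is the middle inequality.

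For the finiteness statement, let $\Sigma'\subset\Sigma(V_d)$ be the set of fields having a leaf on a hypersurface of degree $e$ that does not contain $X$. Let $f_1,\dots,f_q$ be a basis of the forms of degree $e$ restricted to $X$, so that $q=h_X(e)$. In local trivializations, the leaf through $x$ lies on such a hypersurface if and only if the matrix $\big(v^j(f_i)(x)\big)_{i\le q,\,j\ge0}$ has rank less than $q$. Thus $\Sigma'$ is constructible. We write it as a finite union of locally closed subvarieties $\Sigma'_i$.

Suppose that $\codim S<(n-1)h_X(e)$. Then a very general member of $S$ has a solution with $h_Z(e)<h_X(e)$, so it belongs to $\Sigma'$. Hence $S\subset\overline{\Sigma'_i}$ for some $i$. Since components are maximal, $S=\overline{\Sigma_i'}$. This leaves finitely many possibilities for $S$. \qed

\medskip
In large degree, we can also identify the largest family for each dimension of the solution.

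\begin{cor}
Fix $1\le m<n$ and let $d$ be sufficiently large. Put $c=(n-m)\binom{d+m}{m}$. Among foliations of degree $d$ on $\Proj^n$, those with an invariant linear subspace of dimension $m$ form a subvariety of codimension at most $c$. Those with a nonlinear algebraic solution of dimension $m$ have codimension greater than $c$.
\end{cor}

\begin{proof}
The invariance of a fixed linear subspace of dimension $m$ imposes $c$ linear conditions, which gives the first assertion.

A variety $Z$ of dimension $m$ and degree $D$ projects onto a hypersurface of degree $D$ in $\Proj^{m+1}$. Hence
\begin{equation}\label{E:projection}
h_Z(d)\ge\sum_{i=0}^{\min(D-1,\,d)}\binom{d-i+m}{m}.
\end{equation}
By (\ref{E:projection}), Lemma \ref{L:doubling} and Proposition \ref{P:Hilbert}, there is a $D_0$, independent of $d$, such that for large $d$ the solutions of degree $D>D_0$ occur in codimension greater than $c$.

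Now suppose that $2\le D\le D_0$. Choose affine coordinates such that $z_1,\dots,z_m$ are algebraically independent on $Z$. A field $\sum_{j>m}v_j\partial_j\in P_d$ leaving $Z$ invariant induces a derivation of $\C(Z)$ that kills $z_1,\dots,z_m$, so every $v_j$ vanishes on $Z$. Together with (\ref{E:projection}), this gives
\[
\codim V_d(Z)\ge(n-m)h_Z(d)\ge c+\binom{d-1+m}{m}.
\]
The varieties of degree at most $D_0$ are parametrized by finitely many families, whose dimensions do not depend on $d$. For large $d$, the last term exceeds these dimensions.
\end{proof}

\section{Holomorphic foliations on singular varieties}\label{S:singular}

\subsection{Projective varieties}
On the smooth locus $X^\circ$ of an $n$-dimensional variety we have $\Omega^{n-1}_{X^\circ}\simeq T_{X^\circ}\otimes K_{X^\circ}$. So twisted $(n-1)$-forms define foliations by curves.

\begin{cor}\label{C:projective}
Let $X\subset\Proj^N$ be any variety of dimension $n\ge2$, and let $q\ge n+2$. Every leaf of the foliation on $X^\circ$ defined by a very general section of $\Omega^{n-1}_{\Proj^N}(q)$ is Zariski dense. The exceptions have codimension at least $(n-1)(q-n-1)$.
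\end{cor}

\begin{proof}
By the Koszul complex, $\Omega^{n-1}_{\Proj^N}(n)$ is globally generated. Its sections therefore generate the quotient $\Omega^{n-1}_{X^\circ}(n)$. Their products with forms of degree $q-n$ generate $(q-n)$-jets, and Theorem \ref{T:general} applies.
\end{proof}

The bound $n+2$ cannot be lowered, since $\Omega^{n-1}_{\Proj^n}(n+1)\simeq T_{\Proj^n}$.

\subsection{Weighted projective spaces}
Let $l_0\le\dots\le l_n$ be pairwise coprime positive integers with sum $|l|$, where $n\geq2$. As in \cite{Liz}, a foliation of normal degree $d$ on $\Proj(l_0,\dots,l_n)$ is given by a vector field $\sum B_i\,\partial/\partial x_i$, with $B_i$ quasi-homogeneous of degree $d-|l|+l_i$, modulo multiples of the weighted radial field.

\begin{cor}\label{C:weighted}
If $k\ge2$ and $d\ge(k+1)\,l_{n-1}l_n+l_1+\dots+l_n$, then the foliations of normal degree $d$ on $\Proj(l_0,\dots,l_n)$ with an algebraic solution have codimension at least $(n-1)(k-1)$. In particular, a very general one has no proper invariant subvariety of positive dimension.
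\end{cor}

\begin{proof}
Let $X$ be the complement of the $n+1$ coordinate points. It meets every subvariety of positive dimension. The action of $\C^*$ over $X$ is free, so $X$ is smooth, and $T_X(d-|l|)$ is a quotient of $\bigoplus\Ol_X(d-|l|+l_i)$ by the Euler sequence. By Theorem \ref{T:general}, it suffices to show that the quasi-homogeneous polynomials of any degree $q\ge(k+1)l_{n-1}l_n$ generate $k$-jets of $\Ol_X(q)$.

The open sets $U_{ij}=\{x_ix_j\ne0\}$, with $i\neq j$, cover $X$. Choose a Laurent monomial $\mu$ of degree one in $x_i,x_j$. The functions $\xi=x_i^{l_j}/x_j^{l_i}$ and $y_b=x_b/\mu^{l_b}$, for $b\ne i,j$, identify $U_{ij}$ with $\C^*\times\C^{n-1}$.

Let $\alpha=(\alpha_b)_{b\ne i,j}$ be an exponent with $|\alpha|\le k$. Then $q-\sum\alpha_bl_b\ge(k+1-|\alpha|)\,l_il_j$, so there are at least $k+1-|\alpha|$ monomials of this degree in $x_i,x_j$. After division by $\mu^q$, the monomials of degree $q$ therefore include $y^\alpha\xi^a$ for $k+1-|\alpha|$ consecutive values of $a$. These functions generate $k$-jets at every point of $\{y=0\}$. The locus where $k$-jets are generated is open and invariant under scaling of $y$, so it is all of $U_{ij}$.
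\end{proof}

For $n=k=2$ the condition reads $d\ge3l_1l_2+l_1+l_2$. This improves the bound $l_0l_1l_2+l_0l_1+2l_2$ of \cite[Theorem 1]{Liz} whenever $l_0\ge3$. We do not claim that it is sharp.

\end{document}
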